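\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\renewcommand{\thepart}{\Roman{part}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Curvature of optimal control problems: a Hamilton--Jacobi approach}
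\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agrachev, Barilari and Rizzi define the curvature of an affine optimal control problem through the small-time expansion of the Hessian of the geodesic cost. We give a short, self-contained proof that this expansion exists along every ample geodesic. The geodesic cost is singular at time zero, but it is the Legendre transform of a function that is smooth there. Differentiating the Hamilton--Jacobi equation twice shows that the Hessian of this function is minus a Gram matrix, and the expansion follows by rescaling time. In the equiregular case, the spectrum of the leading term is then read off from the Legendre polynomials. Neither Jacobi curves nor canonical frames are needed.
\end{abstract}

\maketitle

\section{Introduction}

The curvature introduced by Agrachev, Barilari and Rizzi in \cite{ABR} covers Riemannian, Finsler and sub-Riemannian geometry with a single definition. One fixes a geodesic $\gamma$ issuing from $x_0$ and lets $-c_t(x)$ be the least cost of reaching $\gamma(t)$ from $x$ in time $t$. Their main theorem says that, on the distribution, the Hessian of $\dot c_t=\partial c_t/\partial t$ at $x_0$ has a pole of order exactly two at $t=0$. The curvature is three times the constant term of the Laurent expansion. Our purpose is to give a simpler proof of this theorem, in the same generality.

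The idea is already visible in Euclidean space. For $\gamma(t)=t\lambda$ we have
\[
c_t(x)=-\frac{|x-t\lambda|^2}{2t},
\]
which is singular at $t=0$. Its Legendre transform
\[
\phi_t(p)=t\,p\cdot\lambda-\tfrac{t}{2}|p|^2
\]
is not. Moreover $\phi_t(p)$ is the value at $y=\gamma(t)$ of the plane wave $p\cdot y-t|p|^2/2$, which solves the Hamilton--Jacobi equation.

The same happens for every affine optimal control problem. Solve the Hamilton--Jacobi equation with initial datum $p\cdot y$, and let $\phi_t(p)$ be the value of the solution at $\gamma(t)$. Then $\phi_t$ is smooth through $t=0$, and $c_t$ is its Legendre transform. The Hessians of the two functions are therefore inverse to each other. The Hamilton--Jacobi equation itself shows that the Hessian of $-\phi_t$ is the Gram matrix in $L^2([0,t];\R^k)$ of $n$ smooth functions, whose orders of vanishing are given by the flag of $\gamma$. It only remains to rescale $[0,t]$ to $[0,1]$.

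The original proof goes through the theory of Jacobi curves. It first establishes the smoothness of the value function, using the absence of conjugate points \cite[Appendix~A]{ABR}. It then builds a curve in a Lagrange Grassmannian, compares its flag with that of $\gamma$, and analyses it by Schur complements and analytic diagonalization \cite[Chapter~6]{ABR}. The spectrum of the leading term is computed in \cite[Chapter~7]{ABR} with the canonical frame of Zelenko and Li \cite{ZL}. We use none of these steps. In particular, the smoothness of $c_t$ is part of our conclusion. We do not reprove the expression of the curvature through the invariants of \cite{ZL}, nor the applications to sub-Laplacians and homotheties (Theorems C and D of \cite{ABR}).

Several of our ingredients are known. Complete integrals go back to Jacobi, and their use in proving minimality is classical \cite{Arnold,AS}. Linear initial data serve that purpose in \cite[Appendix~A]{ABR}. For linear-quadratic problems, the Hessian of $c_t$ is written as an inverse Gramian in \cite[Section~4.5]{ABR} and \cite{BP}. The grading of a Gramian by powers of $t$ appears in \cite{Seidman,LP} and, at leading order, in \cite[Section~6.4]{ABR}. An exact factorization like our \eqref{eq:factor} is given in \cite{TZ} for autonomous linear systems with one input. The space $\PP$ of Section~\ref{s:model} is a vector-valued instance of the space of least terms of \cite{dBR}, and \eqref{eq:leading} is the classical extremal characterization of a reproducing kernel \cite{Szego}. Our contribution is the direct passage from the nonlinear problem to a Gram matrix, and the resulting computation of the leading term.

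\subsection{Structure of the paper}
Sections~\ref{s:setting} and~\ref{s:flag} contain the definitions, a formula for the leading term, and two examples. In Section~\ref{s:legendre} we express the geodesic cost as a Legendre transform. The two theorems are proved in Sections~\ref{s:proofA} and~\ref{s:proofB}. No result of \cite{ABR} is used in the proofs.

\subsection{Statements of the main theorems}
Let $\gamma$ be the geodesic with initial covector $\lambda\in T^*_{x_0}M$. Let $\D_{x_0}$ be the distribution at $x_0$, with the Hamiltonian inner product $\langle\cdot|\cdot\rangle_\lambda$. The following are Theorems A and B of \cite{ABR}, with the hypotheses imposed only at the initial time.

\begin{maintheorem}\label{t:A}
Assume that $\gamma$ is ample at $t=0$. For some $\eps>0$, the function $(t,x)\mapsto c_t(x)$ is smooth near $(0,\eps)\times\{x_0\}$, and $d_{x_0}c_t=\lambda$. Hence $x_0$ is a critical point of $\dot c_t$, and the identity
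\[
\langle \Q_\lambda(t)v|v\rangle_\lambda=d^2_{x_0}\dot c_t(v),\qquad v\in\D_{x_0},\quad 0<t<\eps,
\]
defines symmetric operators $\Q_\lambda(t)$ on $\D_{x_0}$. The family $t^2\Q_\lambda(t)$ extends to a smooth family of symmetric operators for $0\le t<\eps$, and
\[
\I_\lambda\doteq\lim_{t\to0^+}t^2\Q_\lambda(t)\ge\id>0,\qquad
\frac{d}{dt}\bigg|_{t=0}t^2\Q_\lambda(t)=0.
\]
\end{maintheorem}

Thus the \emph{curvature} $\RR_\lambda$ is well defined by the expansion
\[
\Q_\lambda(t)=\frac{1}{t^2}\I_\lambda+\frac13\RR_\lambda+O(t).
\]

\begin{maintheorem}\label{t:B}
Assume that $\gamma$ is ample and equiregular at $t=0$. Let $n_1,\dots,n_r$ be the lengths of the rows of its Young diagram, where $r=\dim\D_{x_0}$. Then, counting multiplicities,
\[
\spec\I_\lambda=\{n_1^2,\dots,n_r^2\},\qquad \tr\I_\lambda=n_1^2+\dots+n_r^2.
\]
\end{maintheorem}

\part{Statements of the results}

\section{General setting}\label{s:setting}

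\subsection{Affine control systems}
Let $M$ be a smooth $n$-manifold, $\mathbb U\to M$ a vector bundle of rank $k$, and $f:\mathbb U\to TM$ a smooth bundle map that is affine on fibers. Let $L:\mathbb U\to\R$ be a smooth Tonelli Lagrangian: on each fiber it is superlinear and has positive definite Hessian. An \emph{admissible pair} is a Lipschitz curve $y(s)$ together with an essentially bounded control $v(s)\in\mathbb U_{y(s)}$ such that $\dot y=f(y,v)$ almost everywhere.

Fix $x_0\in M$ and a relatively compact open set $M'\ni x_0$. As in \cite{ABR}, the \emph{value function} $S_t(x,x')$ is the infimum of $\int_0^tL(y,v)\,ds$ over admissible pairs that go from $x$ to $x'$ in time $t$ inside $M'$.

The \emph{Hamiltonian} is
\begin{equation}\label{eq:H}
H(\eta)=\max_{v\in\mathbb U_y}\big(\langle\eta,f(y,v)\rangle-L(y,v)\big),\qquad\eta\in T_y^*M.
\end{equation}
The maximum is attained at a single point $\bar u(\eta)$, which is smooth in $\eta$ by the implicit function theorem. For $\lambda\in T^*_{x_0}M$ put $\lambda(t)=e^{t\vec H}(\lambda)$. The \emph{geodesic} with initial covector $\lambda$ is the projection $\gamma(t)=\pi(\lambda(t))$, and its control is $u(t)=\bar u(\lambda(t))$. The \emph{geodesic cost} is
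\[
c_t(x)\doteq-S_t(x,\gamma(t)).
\]

\subsection{Hamiltonian inner product}
Fix a chart centered at $x_0$ and a local trivialization of $\mathbb U$. Vectors and covectors are written as columns, and $*$ denotes transposition. Then
\[
f(y,v)=f_0(y)+B(y)v
\]
for an $n\times k$ matrix $B(y)$. Its image is the \emph{distribution} $\D_y$. We assume nothing about its rank, and we need no bracket condition.

The maximizer in \eqref{eq:H} solves $L_v(y,\bar u)=B(y)^*\eta$. Differentiating in $\eta$, we get
\begin{equation}\label{eq:Hetaeta}
H_\eta=f(y,\bar u),\qquad H_{\eta\eta}=B(y)\,L_{vv}(y,\bar u)^{-1}B(y)^*.
\end{equation}
Set $\Lambda(t)=L_{vv}(\gamma(t),u(t))$ and $B_0=B(x_0)$. After a constant linear change of the control variables, we may assume that $\Lambda(0)=\id$. Then $H_{\eta\eta}(\lambda)=B_0B_0^*$ has image $\D_{x_0}$. The \emph{Hamiltonian inner product} on this space is defined by
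\[
\langle H_{\eta\eta}(\lambda)p\,|\,H_{\eta\eta}(\lambda)p'\rangle_\lambda=p^*H_{\eta\eta}(\lambda)p'.
\]
Equivalently, $B_0$ is an isometry from $W_0\doteq\operatorname{Im}B_0^*\subset\R^k$ onto $\D_{x_0}$.

\section{Flag of a geodesic and the leading term}\label{s:flag}

\subsection{Growth vector and Young diagram}
Let $P(t)$ be the differential at $x_0$ of the flow generated by the control $u$. Thus
\[
\dot P=AP,\qquad P(0)=\id,\qquad A(t)\doteq\frac{\partial f}{\partial y}(\gamma(t),u(t)).
\]
Put $C(t)\doteq P(t)^{-1}B(\gamma(t))$. The \emph{flag} of $\gamma$, in the form given in \cite[Section~3.2.3]{ABR}, consists of the column spans
\[
\F^i(t)=\spn\{C(t),\dot C(t),\dots,C^{(i-1)}(t)\},\qquad\F^0(t)=\{0\}.
\]
The geodesic is \emph{ample at $t=0$} if $\F^m(0)=T_{x_0}M$ for some $m$. It is \emph{equiregular at $t=0$} if every $\dim\F^i(t)$ is constant for small $t\ge0$.

Let $d_i=\dim\F^i(0)-\dim\F^{i-1}(0)$. In the equiregular case this sequence is non-increasing (see Lemma~\ref{l:nested}). The \emph{Young diagram} has columns of heights $d_1,\dots,d_m$, so its $a$-th row has length $n_a=\#\{i:d_i\ge a\}$.

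\subsection{A space of polynomials}\label{s:model}
Let $E_i(t)$ be the annihilator of $\F^i(t)$. It consists of the covectors $p$ for which the $\R^k$-valued function $C(\cdot)^*p$ vanishes to order at least $i$ at $t$. Define
\[
W_i\doteq\{C^{(i)}(0)^*p:\ p\in E_i(0)\}\subset\R^k,\qquad
\PP\doteq\bigoplus_{i=0}^{m-1}s^iW_i\subset L^2([0,1];\R^k).
\]
For $i=0$ this agrees with the earlier definition of $W_0$. The space $\PP$ is spanned by the lowest-order Taylor terms of the functions $C(s)^*p$.

The map $p\mapsto C^{(i)}(0)^*p$ sends $E_i(0)$ onto $W_i$ with kernel $E_{i+1}(0)$. Hence $\dim W_i=d_{i+1}$. For each $i$, choose a basis of a complement of $E_{i+1}(0)$ in $E_i(0)$, and give its elements the weight $i$. If $\gamma$ is ample at $t=0$, we obtain a basis $e_1,\dots,e_n$ of $T^*_{x_0}M$, with weights $\nu_1,\dots,\nu_n$, such that
\begin{equation}\label{eq:adapted}
C(t)^*e_j=t^{\nu_j}w_j+O(t^{\nu_j+1}),
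\end{equation}
and the monomials $\mu_j(s)\doteq s^{\nu_j}w_j$ form a basis of $\PP$. After a linear change of the chart, $e_j=dx_j$. We use such a chart from now on.

\begin{proposition}\label{p:leading}
If $\gamma$ is ample at $t=0$, then for $w\in W_0$ and $v=B_0w$,
\begin{equation}\label{eq:leading}
\langle\I_\lambda v|v\rangle_\lambda=\max_{q\in\PP\setminus\{0\}}\frac{(w\cdot q(0))^2}{\int_0^1|q(s)|^2\,ds}.
\end{equation}
\end{proposition}

This formula does not require equiregularity. It is proved in Section~\ref{s:proofA}, together with Theorem~\ref{t:A}.

\subsection{Examples}
\begin{example}[Heisenberg group]
Take the orthonormal frame $\partial_x-\frac y2\partial_z$, $\partial_y+\frac x2\partial_z$ on $\R^3$, and a unit-speed geodesic from the origin. The rows of $C(t)$ are $(1,0)$, $(0,1)$ and $(-y(t),x(t))$. So $\PP$ is spanned by the constants and by $s\,u(0)^\perp$. An orthonormal basis is $u(0)$, $u(0)^\perp$, $\sqrt3\,(1-2s)u(0)^\perp$. By \eqref{eq:leading}, $\I_\lambda$ has eigenvalue $1$ along $\dot\gamma(0)$ and eigenvalue $1+3=4$ in the orthogonal direction.
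\end{example}

\begin{example}[A non-equiregular geodesic]
Consider $\dot x=v$, $\dot y=x^2/2$ with $L=v^2/2$, and let $\lambda=dx$ at the origin. Then $\gamma(t)=(t,t^3/6)$ and $C(t)=(1,-t^2/2)^*$. The geodesic is ample, and $\PP=\spn\{1,s^2\}$. Formula \eqref{eq:leading} gives $\I_\lambda=9/4$. So without equiregularity the eigenvalues need not be integers.
\end{example}

\part{Technical tools and proofs}

\section{The geodesic cost as a Legendre transform}\label{s:legendre}

\subsection{A complete integral}
Let $\kappa:M\to\R^n$ be a smooth map that agrees with the chart on a neighbourhood $V\subset M'$ of $x_0$, over which $\mathbb U$ is trivialized. For small $\eps>0$ and a small neighbourhood $O\subset\R^n$ of $\lambda$, there is a smooth function $\psi(t,y,p)$ on $(-\eps,\eps)\times M'\times O$ such that
\begin{equation}\label{eq:HJ}
\partial_t\psi+H(d_y\psi)=0,\qquad\psi(0,y,p)=p\cdot\kappa(y),\qquad d_y\psi(t,\gamma(t),\lambda)=\lambda(t).
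\end{equation}

This is the classical method of characteristics \cite[\S46]{Arnold}, which we recall. Let $\xi(t,z,p)=e^{t\vec H}(d_z(p\cdot\kappa))$. The map $(t,z,p)\mapsto(t,\pi(\xi),p)$ is the identity for $t=0$ and is a local diffeomorphism there. Hence it is a diffeomorphism between neighbourhoods of the compact set $\{0\}\times\overline{M'}\times\{\lambda\}$. Define
\[
\psi(t,\pi(\xi),p)=p\cdot\kappa(z)+\int_0^t\big(\langle\xi,\pi_*\dot\xi\rangle-H(\xi)\big)\,ds.
\]
By Hamilton's equations, the differential of the right-hand side in $(t,z)$ is the pullback of the form $\eta\,dy-H\,dt$. This means that $d_y\psi=\xi$ and $\partial_t\psi=-H(\xi)$, which gives \eqref{eq:HJ}.

Reduce $\eps$ so that $\gamma(t)\in V$ for $|t|<\eps$, and put
\[
\phi_t(p)\doteq\psi(t,\gamma(t),p),\qquad G(t)\doteq-\nabla^2\phi_t(\lambda).
\]
Both are smooth through $t=0$. Consider also the time-dependent vector field
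\[
Y^p_t(y)\doteq f(y,\bar u(d_y\psi))=H_\eta(d_y\psi).
\]
By \eqref{eq:HJ}, $\gamma$ is a trajectory of $Y^\lambda$. On $V$, differentiating the Hamilton--Jacobi equation in $p$ gives
\begin{equation}\label{eq:transport}
\partial_t\psi_p+\psi_{py}\,Y^p_t=0,
\end{equation}
where $\psi_p$ is the gradient in $p$ and $(\psi_{py})_{ij}=\partial_{p_i}\partial_{y_j}\psi$. The next two statements both come from this identity.

\subsection{The Legendre transform}
\begin{proposition}\label{p:legendre}
Let $0<t_0<\eps$. For $(t,p)$ near $(t_0,\lambda)$ we have
\begin{equation}\label{eq:legendre}
c_t(x)=p\cdot x-\phi_t(p)\qquad\text{at}\quad x=\nabla\phi_t(p).
\end{equation}
If $G(t_0)$ is invertible, then $(t,x)\mapsto c_t(x)$ is smooth near $(t_0,x_0)$, and for $t$ near $t_0$
\[
\nabla c_t(x_0)=\lambda,\qquad\nabla^2c_t(x_0)=-G(t)^{-1}.
\]
\end{proposition}

\begin{proof}
Along any admissible pair $(y,v)$ in $M'$, equations \eqref{eq:HJ} and \eqref{eq:H} give
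\[
\frac{d}{ds}\psi(s,y(s),p)=\langle d_y\psi,f(y,v)\rangle-H(d_y\psi)\le L(y,v),
\]
with equality when $v=\bar u(d_y\psi)$. So the trajectories of $Y^p$ are minimizers, and their cost is the increment of $\psi$.

For $(t,p)$ near $(t_0,\lambda)$, the trajectory $y$ of $Y^p$ with $y(t)=\gamma(t)$ is close to $\gamma$. It is therefore defined on $[0,t]$ and stays in $V$. Writing $x=y(0)$, we obtain
\[
-c_t(x)=\psi(t,\gamma(t),p)-\psi(0,x,p)=\phi_t(p)-p\cdot x.
\]
By \eqref{eq:transport}, $\psi_p$ is constant along $y$. Its values at times $0$ and $t$ are $x$ and $\nabla\phi_t(p)$. This proves \eqref{eq:legendre}. Taking $p=\lambda$, we also find $\nabla\phi_t(\lambda)=x_0$.

If $G(t_0)$ is invertible, the equation $x=\nabla\phi_t(p)$ has a smooth solution $p(t,x)$ near $(t_0,x_0)$, with $p(t,x_0)=\lambda$. By \eqref{eq:legendre}, $c_t(x)$ is smooth there and $\nabla c_t(x)=p(t,x)$. Thus $\nabla c_t$ is the local inverse of $\nabla\phi_t$, and the formula for the Hessian follows.
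\end{proof}

\subsection{The Gram matrix}
\begin{lemma}\label{l:gram}
There is a smooth family of $n\times k$ matrices $b(t)$ such that
\[
G(t)=\int_0^tb(s)\Lambda(s)^{-1}b(s)^*\,ds,\qquad b(t)^*e_j=t^{\nu_j}w_j+O(t^{\nu_j+1}).
\]
\end{lemma}

\begin{proof}
Write $B(t)=B(\gamma(t))$ and $N(t)=\psi_{py}(t,\gamma(t),\lambda)$, and set $b=NB$. The initial condition in \eqref{eq:HJ} gives $G(0)=0$ and $N(0)=\id$. Differentiate \eqref{eq:transport} in $p$ and, separately, in $y$, and evaluate at $(t,\gamma(t),\lambda)$. Since $\dot\gamma=Y^\lambda_t(\gamma)$, we obtain
\[
\dot G=NH_{\eta\eta}N^*,\qquad\dot N=-N\,\frac{\partial Y^\lambda_t}{\partial y}=-N(A+BK).
\]
Here $K(t)$ is the Jacobian of $y\mapsto\bar u(d_y\psi(t,y,\lambda))$ at $\gamma(t)$. By \eqref{eq:Hetaeta}, the first equation reads $\dot G=b\Lambda^{-1}b^*$.

The second equation gives $\frac{d}{dt}(NP)=-bKP$. Since $b=NPC$, it follows that
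\[
e_j^*b(t)=e_j^*C(t)-\left(\int_0^te_j^*b(s)\,K(s)P(s)\,ds\right)C(t).
\]
If $e_j^*b=O(t^i)$, the last term is $O(t^{i+1})$. Start from $i=0$ and use \eqref{eq:adapted}. By induction $e_j^*b=O(t^{\nu_j})$, and then $e_j^*b=e_j^*C+O(t^{\nu_j+1})$.
\end{proof}

\section{Proof of Theorem \ref{t:A}}\label{s:proofA}

By Lemma~\ref{l:gram} and Taylor's formula, $b(t)^*e_j=t^{\nu_j}g_j(t)$, where $g_j$ is smooth and $g_j(0)=w_j$. Rescaling the integral that defines $G(t)$ to $[0,1]$, we get
\begin{equation}\label{eq:factor}
G(t)=t\,\delta_t\,\Gamma(t)\,\delta_t,\qquad\delta_t\doteq\diag(t^{\nu_1},\dots,t^{\nu_n}),
\end{equation}
where
\[
\Gamma_{ij}(t)\doteq\int_0^1s^{\nu_i+\nu_j}\,g_i(ts)^*\Lambda(ts)^{-1}g_j(ts)\,ds.
\]
The family $\Gamma(t)$ is smooth through $t=0$. Moreover $\Gamma(0)$ is the Gram matrix of the basis $\mu_1,\dots,\mu_n$ of $\PP$, so it is positive definite. Reduce $\eps$ so that $\Gamma(t)$ is invertible for $|t|<\eps$. Then $G(t)$ is invertible for $0<t<\eps$. Proposition~\ref{p:legendre} now gives the smoothness of $c_t$ and the identity $d_{x_0}c_t=\lambda$.

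Let $w\in W_0$ and $v=B_0w\in\D_{x_0}$. Since $C(0)=B_0$, formula \eqref{eq:adapted} shows that the coordinates of $v$ are
\begin{equation}\label{eq:coords}
v_j=w\cdot B_0^*e_j=w\cdot\mu_j(0).
\end{equation}
They vanish when $\nu_j>0$, so $\delta_tv=v$. By Proposition~\ref{p:legendre} and \eqref{eq:factor},
\[
v^*\nabla^2c_t(x_0)\,v=-\frac{h_v(t)}{t},\qquad h_v(t)\doteq v^*\Gamma(t)^{-1}v.
\]
Differentiating in $t$, we obtain
\begin{equation}\label{eq:final}
t^2\langle\Q_\lambda(t)v|v\rangle_\lambda=h_v(t)-t\,\dot h_v(t).
\end{equation}
The right-hand side is a quadratic form in $v$ that is smooth through $t=0$. This gives the required extension. Its derivative is $-t\,\ddot h_v(t)$, which vanishes at $t=0$.

Finally, \eqref{eq:final} gives $\langle\I_\lambda v|v\rangle_\lambda=v^*\Gamma(0)^{-1}v$. By \eqref{eq:coords}, the numbers $v_j$ are the values of the linear functional $q\mapsto w\cdot q(0)$ on a basis of $\PP$ with Gram matrix $\Gamma(0)$. Hence $v^*\Gamma(0)^{-1}v$ is the squared norm of this functional, which is Proposition~\ref{p:leading}. For $w\ne0$, the constant polynomial $q=w$ belongs to $\PP$. Testing \eqref{eq:leading} on it, we find
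\[
\langle\I_\lambda v|v\rangle_\lambda\ge|w|^2=\langle v|v\rangle_\lambda.
\]
Thus $\I_\lambda\ge\id$, and the proof is complete. \qed

\begin{remark}
Formula \eqref{eq:final} also gives the curvature: $\langle\RR_\lambda v|v\rangle_\lambda=-\frac32\,\ddot h_v(0)$.
\end{remark}

\section{Proof of Theorem \ref{t:B}}\label{s:proofB}

Equiregularity is used only in the next lemma. It is a dual form of the standard fact that differentiation maps each graded piece of the flag onto the next one, see \cite[Appendix~E]{ABR}.

\begin{lemma}\label{l:nested}
If $\gamma$ is equiregular at $t=0$, then $W_{i+1}\subset W_i$ for all $i\ge0$.
\end{lemma}

\begin{proof}
Let $p\in E_{i+1}(0)$. The spaces $E_{i+1}(t)$ are the kernels of a smooth family of matrices of constant rank. So $p$ extends to a smooth curve $p(t)\in E_{i+1}(t)$. Differentiating the identities $C^{(j)}(t)^*p(t)=0$ at $t=0$, we get
\[
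C^{(j)}(0)^*\dot p(0)=-C^{(j+1)}(0)^*p,\qquad 0\le j\le i.
\]
For $j<i$ the right-hand side vanishes, so $\dot p(0)\in E_i(0)$. The case $j=i$ then shows that $C^{(i+1)}(0)^*p\in W_i$.
\end{proof}

By the lemma, $W_0$ has an orthonormal basis $z_1,\dots,z_r$ such that $z_1,\dots,z_{d_{i+1}}$ span $W_i$ for every $i$. Then $z_a\in W_i$ exactly when $i<n_a$. Therefore $\PP$ consists of the sums $\sum_a q_a(s)z_a$, where $q_a$ is a scalar polynomial of degree less than $n_a$.

Let $\ell_0,\ell_1,\dots$ be the Legendre polynomials, shifted and normalized to be orthonormal on $[0,1]$. They satisfy $\deg\ell_i=i$ and $\ell_i(0)^2=2i+1$, see \cite[Chapter~IV]{Szego}. The functions $\ell_i(s)z_a$, with $0\le i<n_a$, form an orthonormal basis of $\PP$. Computing the squared norm of $q\mapsto w\cdot q(0)$ in this basis, Proposition~\ref{p:leading} gives
\[
\langle\I_\lambda B_0w|B_0w\rangle_\lambda=\sum_{a=1}^r(w\cdot z_a)^2\sum_{i=0}^{n_a-1}(2i+1)=\sum_{a=1}^rn_a^2\,(w\cdot z_a)^2.
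\]
Since $B_0:W_0\to\D_{x_0}$ is an isometry, the vectors $B_0z_a$ form an orthonormal basis of eigenvectors of $\I_\lambda$, with eigenvalues $n_a^2$. \qed

\end{document}
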